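\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pirr}{$\mathbb{P}^2$-irreducible}
\newcommand{\matr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Even edges and the smallest non-orientable $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Amendola and Martelli showed that a closed non-orientable \pirr\ $3$-manifold has complexity at least $6$, that equality holds exactly for the four flat manifolds and one Sol torus bundle, and that the geometries $\HR$ and Sol occur in complexity $7$. We give a short proof. It counts the orientation-preserving edges of a minimal triangulation and then reads the fundamental group from them. It uses no census and no decomposition into bricks.
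\end{abstract}

\section{Introduction}\label{intro:sec}

Matveev's \emph{complexity} $c(M)$ measures the size of a compact $3$-manifold $M$~\cite{Mat}. The manifolds studied here are closed, connected, non-orientable and \pirr. For these, $c(M)$ is the least number of tetrahedra whose faces can be glued in pairs to give $M$~\cite{MP2}. We reprove the classification of the smallest ones.

\paragraph{Known results}
Theorem~\ref{main:teo} below is due to Amendola and Martelli~\cite{AM1}; we state it as corrected in~\cite{AM2}. Their first proof takes the surface dual to $w_1$ in a minimal spine and determines its neighbourhood by a case analysis, genus by genus. It then identifies the complement through the theory of bricks of Martelli and Petronio~\cite{MP1}. Their second proof~\cite{AM2} shows, by another case analysis, that the orientable double cover has complexity at most $2c(M)-5$, and then inspects the computer census of orientable manifolds. Burton~\cite{Bu2} obtained the theorem by a computer enumeration of triangulations. The last two papers also list all the manifolds with $c=7$, which we do not attempt.

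\paragraph{Main statement}
We prove the following.

\begin{teo}\label{main:teo}
Among closed non-orientable \pirr\ $3$-manifolds:
\begin{itemize}
\item none has $c\leqslant5$;
\item those with $c=6$ are exactly the four flat manifolds and the {\rm Sol} torus bundle with monodromy $\matr1110$;
\item each of the geometries $\HR$ and {\rm Sol} occurs with $c=7$.
\end{itemize}
\end{teo}

\paragraph{Definitions and standard facts}
The \emph{degree} of an edge of a triangulation is the number of edges of tetrahedra identified to it. A face is a \emph{cone} if two of its sides are identified so that their common corner is matched with itself. A triangulation is \emph{minimal} if it has $c(M)$ tetrahedra. For $M$ as in the theorem we use these facts.
\begin{itemize}
\item[(F1)] A minimal triangulation has one vertex. If it has at least three tetrahedra, then no face is a cone, no edge has degree $1$ or $2$, and no edge of degree $3$ lies in three distinct tetrahedra~\cite[Section~2]{Bu1}.
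\item[(F2)] $M$ is Haken. Hence it is aspherical, $\pi_1(M)$ is torsion-free, and $\pi_1(M)$ determines $M$ among closed \pirr\ manifolds~\cite{Heil,Hem}.
\item[(F3)] A torsion-free group containing $\Z^3$ with finite index is the group of a closed flat $3$-manifold. Exactly four closed flat $3$-manifolds are non-orientable~\cite[Chapter~3]{Wolf}.
\item[(F4)] A torus bundle with hyperbolic monodromy is Sol. A closed non-orientable Seifert manifold whose base has $\chi^{\rm orb}<0$ has geometry $\HR$. No closed $3$-manifold has two geometries~\cite[Section~5]{Sco}.
\end{itemize}

Gluing the face $012$ of a tetrahedron $0123$ to the face $123$ gives a solid torus $L$, whose boundary consists of two triangles~\cite{JR}. The three edges $01=12=23$, $02=13$ and $03$ of $L$ are homotopic to $x$, $x^2$ and $x^3$, where $x$ is the core.

If an edge of degree $4$ lies in four distinct tetrahedra, these form an octahedron. The ends of the edge are its \emph{poles}, and the other four vertices span its \emph{equator}. A \emph{$4$--$4$ move} retriangulates the octahedron by four tetrahedra around a diagonal of the equator. It preserves minimality.

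\paragraph{Sketch of the proof}
Call an edge \emph{even} if it preserves orientation and \emph{odd} otherwise. The odd edges determine a surface $\Sigma$ dual to $w_1$, and the even ones span a spine $K$ of its complement.
\begin{itemize}
\item[(1)] Adding up the degrees of the even edges shows that $\Sigma$ consists of tori, with one exception. After $4$--$4$ moves only two cases remain.
\item[(2)] In the first case at most two even edges lie outside the peripheral subgroup of $\pi_1(K)$, and this forces that subgroup to have index two. In the second case $K$ is a torus or a Klein bottle.
\item[(3)] Hence $M$ is flat, or a torus bundle whose monodromy has entries $0,\pm1$.
\item[(4)] One triangulation of the cube yields all the examples.
\end{itemize}

The plan of reducing $\Sigma$ to tori and studying its complement comes from~\cite{AM1}. So do the examples, and the spine versions of our two $4$--$4$ moves. Colouring edges by a $\Z_2$-class and comparing the degrees of the even edges with $\chi(\Sigma)$ is a method of Jaco, Rubinstein and Tillmann~\cite{JRT1,JRT2}; a similar average, over the odd edges, appears in~\cite{AM2}. Amendola~\cite{Am} obtains the four flat manifolds from a cube. The saving in our proof comes from applying the degree count to $w_1$, which treats all higher genera at once, and from two arguments in the fundamental group (Proposition~\ref{one:prop} and Lemma~\ref{quad:lem}). These replace the bricks and the remaining case analysis.

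\paragraph{First part of the proof}
Let $M$ be closed, non-orientable and \pirr, with a minimal triangulation having $n\leqslant6$ tetrahedra. Set $G=\pi_1(M)$. There is one vertex and $\chi(M)=0$, so there are $n+1$ edges. Each oriented edge represents an element of $G$. We label the vertices of the universal cover by $G$, so that an edge from $g$ to $h$ represents $g^{-1}h$.

Every face has zero or two odd edges. So a tetrahedron has one of three types, named after its number of odd edges:
\begin{itemize}
\item \emph{type $0$}: all edges are even;
\item \emph{type $3$}: three odd edges join an \emph{apex} to an even \emph{base};
\item \emph{type $4$}: two opposite edges are even and the others are odd.
\end{itemize}
Denote the numbers of tetrahedra of these types by $p$, $2t$ and $q$. The middle number is even because the faces containing odd edges are glued in pairs. Thus $n=p+2t+q$. Let $e$ be the number of even edges. The cells with no odd edges form a complex $K$ with one vertex, $e$ edges, $2p+t$ triangles and $p$ tetrahedra.

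A tetrahedron of type $3$ or $4$ is the join of two cells of $K$. The midpoints of the joining segments form a triangle or a quadrilateral, and these discs fit together into a closed surface $\Sigma$. It crosses each odd edge once and misses the even ones, so it is dual to $w_1(M)$. The open middle thirds of the segments form a tubular neighbourhood of $\Sigma$. Its complement $N$ is an orientable regular neighbourhood of $K$, and sliding along the segments gives a deformation retraction $r\colon N\to K$.

\begin{prop}\label{first:prop}
The surface $\Sigma$ is orientable, none of its components is a sphere, and its torus components are $\pi_1$-injective in $M$. Moreover:
\begin{enumerate}
\item[\rm(a)] $\chi(\Sigma)=1+p+t-e$;
\item[\rm(b)] $q\geqslant1$, and if $p>0$ then $t>0$; in particular $p\leqslant3$ and $t\leqslant2$;
\item[\rm(c)] if $t=0$ then $\chi(\Sigma)<0$; in all cases $n\geqslant3$.
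\end{enumerate}
\end{prop}

\begin{proof}
The first Stiefel--Whitney class of the normal bundle of $\Sigma$ is the restriction of the dual class $w_1(M)$, so $w_1(\Sigma)=0$. Each component meets some odd edge exactly once, so it is non-zero in $H_2(M;\Z_2)$. As $M$ is aspherical, it is not a sphere. If a torus component were not $\pi_1$-injective, its image in the torsion-free group $G$ would be cyclic. Its inclusion would then factor up to homotopy through a circle, and it would be null-homologous.

(a) The surface has $n+1-e$ vertices, $3t+2q$ edges and $2t+q$ faces.

(b) If $q=0$, the corners at the apexes are glued only to each other. They form a proper non-empty closed subsurface of the link of the vertex, which is absurd. Tetrahedra of types $0$ and $4$ cannot share a face, so $p>0$ forces $t>0$.

(c) If $t=0$ then $K$ is a graph and $\pi_1(N)$ is free, so no component of $\Sigma$ is a torus. Hence $\chi(\Sigma)\leqslant-2$ and $e\geqslant3$. There is also an odd edge, so $n\geqslant3$. If $t>0$ then $n\geqslant2t+q\geqslant3$.
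\end{proof}

In particular all of (F1) applies. The next three lemmas are proved in Section~\ref{lemmas:sec}.

\begin{lemma}\label{count:lem}
If $\chi(\Sigma)<0$, then $n=q=6$ and there are three even edges, each of degree $4$.
\end{lemma}

\begin{lemma}\label{quad:lem}
Some minimal triangulation of $M$ has $t>0$.
\end{lemma}

\begin{lemma}\label{reduce:lem}
Some minimal triangulation of $M$ has $t=1$ or $(p,t,q)=(0,2,2)$.
\end{lemma}

In Sections~\ref{compl:sec} and~\ref{end:sec} we use a triangulation given by Lemma~\ref{reduce:lem}. By Lemma~\ref{count:lem} and Proposition~\ref{first:prop}, both $\Sigma$ and $\partial N$ then consist of $\pi_1$-injective tori, and
\begin{equation}\label{edges:eq}
e=1+p+t .
\end{equation}
It follows that $H=\pi_1(N)=\pi_1(K)$ embeds in $G$. So $H$ is torsion-free, and it contains $\Z^2$.

\section{The complement of the surface}\label{compl:sec}

\paragraph{$\theta$-graphs in the boundary}
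Mark the midpoint of every edge of $K$, and in every triangle of $K$ join the three midpoints by a tripod. Let $\Gamma\subset\partial N$ be the preimage of this graph under $r$. It consists of one tripod for each tetrahedron of type $3$, lying over the base, and two segments for each tetrahedron of type $4$. These two segments lie on opposite sides of the quadrilateral and project to its two midlines.

\begin{lemma}\label{theta:lem}
Every torus $T\subset\partial N$ contains at least two tripods. If it contains exactly two, they belong to a $\theta$-graph whose complement in $T$ is a disc. In that case the two corresponding bases, glued as the $\theta$-graph prescribes, form a torus $F$ with one vertex and three edges, and the map $F\to K$ takes $\pi_1(F)$ isomorphically onto $r_*\pi_1(T)$.
\end{lemma}

\begin{proof}
The complement of the marked graph in the $2$-skeleton of $K$ contracts to the vertex. So every loop in $T\setminus\Gamma$ is null-homotopic in $N$, hence in $T$. In particular the boundary curves of a regular neighbourhood of $\Gamma\cap T$ bound discs in $T$. Removing the outermost discs leaves a connected surface $R$ of genus one. It cannot lie in $T\setminus\Gamma$, so it is the neighbourhood of a component of $\Gamma$.

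This component has at least two trivalent vertices. If it has exactly two, it is a $\theta$-graph and $R$ is a once-punctured torus. Then $r|_R$ factors through $F$. Since $\pi_1(R)$ maps onto both $\pi_1(F)$ and $\pi_1(T)$, the group $\pi_1(F)\cong\Z^2$ maps onto $r_*\pi_1(T)\cong\Z^2$, and hence isomorphically.
\end{proof}

\paragraph{Two tetrahedra of type $3$}
If $t=1$, Lemma~\ref{theta:lem} shows that $\partial N$ is a single torus. Its group $\Lambda\subset H$ has a basis $a,b$ such that the edges of $F$ represent $a$, $b$ and $ab$.

\begin{prop}\label{one:prop}
If $t=1$, then $p=3$ and $\Lambda$ has index two in $H$.
\end{prop}

\begin{proof}
Three distinct edges of $K$ lie in $\Lambda$. By~\eqref{edges:eq}, at most $p-1\leqslant2$ edges of $K$ lie outside $\Lambda$.

Identify $\Lambda$ with $\Z^2\subset\R^2$. An oriented triangle of $K$ with all sides in $\Lambda$ has a lift with vertices in $\Lambda$, and so has a signed area. Give the other triangles area zero. The two triangles of $F$, oriented as $\partial N$, have total area $\pm1$. Their sum is the boundary of the sum of the tetrahedra of $K$, oriented as $N$. So the boundary of some tetrahedron of $K$ has non-zero area.

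The four vertices of a lift of this tetrahedron do not lie in one coset of $\Lambda$, because the signed areas of the faces of a planar tetrahedron add up to zero. So three of them lie in one coset and are not collinear, while the fourth lies in another coset. Translate the fourth to $1$. The other three are then distinct elements outside $\Lambda$, each represented by an oriented edge.

One edge supplies only two such elements. Hence exactly two edges $y,z$ lie outside $\Lambda$, and $p=3$. After renaming and reorienting these edges, the three vertices are $y^{-1}$, $y$ and $z$. The elements
\[
u=y^2,\qquad \lambda=y^{-1}z
\]
are two sides of a triangle of non-zero area. The only edges in $\Lambda$ are $a$, $b$ and $ab$, so $u,\lambda$ is a basis of $\Lambda$.

We claim that $z^{-1}\in y\Lambda$. Suppose not, and assign vectors to the edges of $K$ by
\[
\rho(u^i\lambda^j)=(2i,j),\qquad \rho(y)=(1,0),\qquad \rho(z)=(1,1),
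\]
with a change of sign when an edge is reversed. We check that $\rho$ sums to zero around every triangle. This is clear if all sides lie in $\Lambda$, and no triangle has exactly one side outside $\Lambda$. No triangle has three sides outside $\Lambda$ either. Indeed, a relation of length three in $y,z$ would give $y$ or $z$ finite order, or would make $\langle y,z\rangle\supset\Lambda$ cyclic. Finally, suppose that exactly two sides lie outside $\Lambda$. Oriented away from their common corner, they lie in the same coset. So either they are equal, or both belong to $\{y^{-1},y,z\}$. Then the relation of the triangle is trivial or is one of $y^2=u$, $y^{-1}z=\lambda$, $yz=u\lambda$, and $\rho$ respects these.

Thus $\rho$ defines a homomorphism $H\to\Z^2$ that is injective on $\Lambda$. But $N$ is orientable, so $H_1(\partial N;\Q)\to H_1(N;\Q)$ has a kernel by Poincar\'e duality. This contradiction proves the claim.

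The claim says that $\lambda^{-1}y^{-1}\Lambda=y\Lambda=y^{-1}\Lambda$, so $y\lambda y^{-1}\in\Lambda$. Since $y$ commutes with $u=y^2$, it normalizes $\Lambda$. As $H=\langle\Lambda,y\rangle$, the index is two.
\end{proof}

\paragraph{Four tetrahedra of type $3$}
In the other case of Lemma~\ref{reduce:lem}, the complex $K$ has two triangles and, by~\eqref{edges:eq}, three edges.

\begin{prop}\label{two:prop}
If $(p,t,q)=(0,2,2)$, then $K$ is a torus or a Klein bottle, and $N$ is the orientable $I$-bundle over it.
\end{prop}

\begin{proof}
Since $H$ contains $\Z^2$, it is not a free product of cyclic groups. On the other hand, any group with two generators and relators of length three is such a product, because a relator involving both generators contains one of them exactly once.

Suppose an edge occurs at most once among the six sides of the triangles. Delete it, together with the triangle containing it if there is one. This changes $H$ by at most a free factor $\Z$ and leaves a group of the kind just described, a contradiction.

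So every edge occurs twice, and $K$ is a closed connected surface made of two triangles, with all its vertices identified. If that surface had more than one vertex, it would be $S^2$ or $\RP^2$, and again $H$ would be a free product of cyclic groups. Hence $K$ is itself a surface, with $\chi(K)=0$.
\end{proof}

\section{End of the proof}\label{end:sec}

If $t=1$, then $n\geqslant3+2+1$ by Proposition~\ref{one:prop}. So $n=6$ in both cases of Lemma~\ref{reduce:lem}, and the first assertion of Theorem~\ref{main:teo} follows. We also know that $\partial N$ has at most two components. Thus $\Sigma$ consists of one or two one-sided tori, or of a single two-sided torus.

\paragraph{If $\Sigma$ is one-sided}
Cut $M$ along the boundary of a neighbourhood of one torus of $\Sigma$. Propositions~\ref{one:prop} and~\ref{two:prop} give $G=B*_\Lambda B'$, where $\Lambda\cong\Z^2$ has index two in both factors and $B'\cong\Z^2$ is the group of that torus. Then $\Lambda$ is normal and $G/\Lambda$ is infinite dihedral. Pick $\beta\in B\setminus\Lambda$ and $\beta'\in B'\setminus\Lambda$. Both $\beta'$ and $\beta^2$ centralize $\Lambda$, hence so does $(\beta\beta')^2$. This element and $\Lambda$ generate a subgroup $\Z^3$ of index four. By (F2) and (F3), $M$ is flat.

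\paragraph{If $\Sigma$ is two-sided}
Here $q=2$, $K$ is a torus and $N=K\times I$. Pushing $\Sigma$ to either side and applying $r$ gives homotopy equivalences $r_\pm\colon\Sigma\to K$. So $M$ is a torus bundle, with monodromy $A=(r_-)_*(r_+)_*^{-1}$ acting on $H_1(K)$. Since $M$ is non-orientable, $\det A=-1$.

The parts of $\Gamma$ on the two sides project to graphs $\Gamma_\pm\subset\Sigma$. These cross only at the centres of the two quadrilaterals. By Lemma~\ref{theta:lem}, $\Gamma_+$ contains a $\theta$-graph, and $r_+$ sends its three cycles to loops homotopic to the three edges of $K$. Each crossing lies on at most two of these cycles, so together they cross $\Gamma_-$ at most four times.

A loop that crosses $\Gamma_-$ exactly $k$ times is sent by $r_-$ to a loop homotopic to a product of $k$ edges. All three cycles are essential, so two of them cross exactly once. Hence $A$ takes the classes of two edges of $K$ to classes of edges. These two classes form a basis in which the third edge is $(\pm1,\pm1)$. In this basis all entries of $A$ are $0$ or $\pm1$.

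Since $\det A=-1$, either the diagonal entries have product $-1$, or they have product $0$ and the other two entries have product $1$. If the trace is zero then $A^2=I$, and $M$ is flat by (F2) and (F3). Otherwise, after permuting the basis and changing a sign, $A=\matr{\pm1}110$. The matrix $\matr{-1}110$ is conjugate to $\matr011{-1}=\matr1110^{-1}$, so both signs give the Sol bundle of the theorem.

\paragraph{Conclusion}
It remains to triangulate the five manifolds with six tetrahedra. They are \pirr, as are the examples below, because they are covered by $\R^3$.

Let $S$ be a square with consecutive corners $P_0,P_1,P_2,P_3$, and let $v=(P_0,0)$ in the cube $S\times[0,1]$. Cut each of the three faces missing $v$ along either diagonal, and cone from $v$. This gives six tetrahedra, and cuts the three faces containing $v$ along their diagonals through $v$. So whenever we glue a face containing $v$ isometrically to a face missing $v$, we can make the diagonals match.

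Glue $P_0P_1$ to $P_1P_2$ and $P_2P_3$ to $P_3P_0$, and call the resulting edges $a$ and $b$. This turns $S$ into a flat Klein bottle with $H_1=\langle a,b\mid2a+2b\rangle$. The identity, the half-turn and the two diagonal reflections of $S$ induce isometries sending $(a,b)$ to $(a,b)$, $(b,a)$, $(-b,-a)$ and $(-a,-b)$. Their mapping tori are flat and non-orientable. Each is obtained from the cube by gluings of the above kind, so it has $c\leqslant6$. Their first homology groups are
\[
\Z^2\oplus\Z_2,\qquad \Z\oplus\Z_4,\qquad \Z^2,\qquad \Z\oplus\Z_2^2,
\]
so by (F3) they are all four flat manifolds.

Now glue opposite sides of $S$ instead, to get a torus with $a=P_0P_1$ and $b=P_0P_3$. The cube triangulates the product of this torus with $[0,1]$. The bottom has edges $a,b,a+b$, and we choose the top to have edges $a,b,a-b$. The matrix $\matr1110$ sends $a,b,a-b$ to $a+b,a,b$. So it glues the top simplicially to the bottom, and its mapping torus has $c\leqslant6$. This proves the second assertion.

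\paragraph{Examples with complexity $7$}
In the last construction, attach a seventh tetrahedron along the two bottom triangles, so as to flip the edge $b$ to $2a+b$. The matrix $\matr2110$ sends $a,b,a-b$ to $2a+b,a,a+b$, so its mapping torus has $c\leqslant7$. This manifold is non-orientable and Sol. It has $H_1=\Z\oplus\Z_2$, whereas the previous bundle has $H_1=\Z$. So it is none of the five manifolds, and it has $c=7$.

For $\HR$, glue the top of the cube to the bottom to get $S\times S^1$, with $S^1=\R/\Z$. Glue $P_0P_1\times S^1$ to $P_1P_2\times S^1$ by the identity on $S^1$. Identify $P_2P_3$ with $[0,1]$, and glue $P_2P_3\times S^1$ to itself by the involution
\[
(s,z)\longmapsto(1-s,\,z-s).
\]
This exchanges the two triangles determined by the diagonal from $(0,0)$ to $(1,1)$, and rotates the circle $s=\frac12$ by half a turn. The result is a non-orientable Seifert manifold over a M\"obius band, with one exceptional fibre of order $2$. Its boundary is a torus made of the two triangles over $P_3P_0$, and one of the three boundary edges is a fibre.

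Attach the one-tetrahedron solid torus $L$ simplicially, with the edge $x^3$ going to this fibre. We get a non-orientable Seifert manifold over $\RP^2$ with exceptional fibres of orders $2$ and $3$, made of seven tetrahedra. Its base has $\chi^{\rm orb}=-\frac16$. By (F4) it has geometry $\HR$ and is none of the five manifolds, so it has $c=7$. This completes the proof of Theorem~\ref{main:teo}.

The other $\HR$ example of~\cite{AM1} comes from the same seven tetrahedra. The two-triangle torus over $P_0P_2$ cuts off the product of a M\"obius band with $S^1$. Reglue this piece so that the boundary of the band goes to a fibre. The base becomes a disc with mirror boundary and cone points of orders $2$ and $3$, and again $\chi^{\rm orb}=-\frac16$.

\section{Proofs of the lemmas}\label{lemmas:sec}

We return to an arbitrary minimal triangulation with $n\leqslant6$. We begin with two consequences of (F1); see~\cite{JR} for similar statements in the orientable case.

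\begin{lemma}\label{self:lem}
A tetrahedron with two faces glued together forms a copy of $L$, and has type $0$.
\end{lemma}

\begin{proof}
The gluing extends to a permutation $\sigma$ of the four vertices. It takes the vertex $i$ opposite the first face to the vertex $j\neq i$ opposite the second. If $\sigma$ fixes a vertex $k$, the edges $kj$ and $k\sigma(j)$ are identified and lie in a cone, against (F1). If $\sigma$ is a product of two disjoint transpositions, an edge is identified with itself in reverse, which cannot happen in a manifold. So $\sigma$ is a $4$-cycle and we get $L$. As $L$ is orientable, its edges are even.
\end{proof}

\begin{lemma}\label{three:lem}
At most one edge has degree less than $4$. If there is one, it has degree $3$ and $t>0$.
\end{lemma}

\begin{proof}
By (F1) such an edge has degree $3$, and two of the three tetrahedra around it coincide. These two are consecutive, so the edge lies in the glued face of a copy of $L$. The two boundary faces of $L$ are glued to other tetrahedra, so its edge $x$ has degree at least $4$. Hence our edge is $x^2$, and the third tetrahedron $L'$ around it is glued to both boundary faces of $L$. Having two even faces, $L'$ has type $0$. In particular $p>0$, so $t>0$.

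A second such edge would give a second pair $L,L'$, with a different $L$. If the two pairs shared a tetrahedron, their union would have no free face. It would then be all of $M$, which is impossible since $q\geqslant1$. So the pairs are disjoint and $p\geqslant4$, against Proposition~\ref{first:prop}(b).
\end{proof}

\subsection{Proof of Lemma~\ref{count:lem}}

Since $\Sigma$ is orientable, $\chi(\Sigma)\leqslant-2$, that is, $e\geqslant3+p+t$. The degrees of the even edges add up to $6p+6t+2q$. By Lemma~\ref{three:lem},
\[
6p+6t+2q\ \geqslant\ 4e-t\ \geqslant\ 12+4p+3t .
\]
This says that $2n\geqslant12+t$. So $n=6$ and $t=0$, whence $p=0$ and $q=6$. Both inequalities are then equalities, so $e=3$ and every even edge has degree $4$. \qed

\subsection{Proof of Lemma~\ref{quad:lem}}

Suppose $t=0$. By Proposition~\ref{first:prop}(c) and Lemma~\ref{count:lem}, all tetrahedra have type $4$ and there are three even edges, each of degree $4$. If some even edge lies in four distinct tetrahedra, apply a $4$--$4$ move. The equator is even and is joined to both poles by odd edges. So the four new tetrahedra have type $3$, and we are done.

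Otherwise, for every even edge $a$ there is a tetrahedron $\Delta_a$ whose two even edges are both $a$. We show that $G$ is then cyclic, which is impossible for a closed aspherical $3$-manifold.

Lift $\Delta_a$ to a tetrahedron with vertices $(1,a,g,ga)$, where $g$ is odd. Its translate by $g^{-1}$ is the other lift of $\Delta_a$ around the edge from $1$ to $a$. By Lemma~\ref{self:lem}, the two lifts are not consecutive around this edge. Now $g^{-1}$ reverses orientation, and exchanging the first two vertices with the last two is an even permutation. So $(1,a,g,ga)$ and $(1,a,g^{-1},g^{-1}a)$ have opposite orientations, and the cyclic order of the vertices around the edge is
\[
g,\quad ga,\quad g^{-1}a,\quad g^{-1}.
\]
The other two tetrahedra around it are therefore $(1,a,g^{-1},g)$ and $(1,a,ga,g^{-1}a)$. In the first, the odd edges leaving the vertex $1$ represent $g^{\pm1}$. In the second, the odd edges leaving the vertex $a$ represent $a^{-1}g^{\pm1}a$.

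Let $\Delta$ be any tetrahedron whose even edges $a$ and $a'$ are different. We have just shown that, at one end of $a$, the two odd edges of $\Delta$ leaving that end represent inverse elements. The same holds at one end of $a'$. Lift $\Delta$ so that these two ends are $1$ and $h$. The other end of $a'$ is then $h^{-1}$, and the other end of $a$ is $h^2$. So all edges of $\Delta$ lie in $\langle h\rangle$, and both $a$ and $a'$ represent $h^{\pm2}$.

Thus in every tetrahedron the two even edges represent the same element, up to inversion. Some $\Delta$ as above exists, because adjacent tetrahedra share an even edge and $e>1$. If all edges of a tetrahedron lie in $\langle h\rangle$, then each neighbour has an odd edge and both even edges in $\langle h\rangle$, and hence all six. By connectedness, $G=\langle h\rangle$. \qed

\subsection{Proof of Lemma~\ref{reduce:lem}}

By Lemma~\ref{quad:lem} we may assume $t>0$, so $\chi(\Sigma)=0$ by Lemma~\ref{count:lem}. Since $p+2t+q\leqslant6$ and $q\geqslant1$, the only case to consider is $t=2$, $q=1$. By Proposition~\ref{first:prop}(a) there are then $n+1-e=t+q=3$ odd edges.

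In each face around an odd edge, the third vertex is joined by an even edge to exactly one end of the odd edge. As we go around, this end changes exactly when we cross a tetrahedron of type $4$. So every odd edge occurs an even number of times in the unique tetrahedron of type $4$, and at most two odd edges occur there.

Hence some odd edge meets only tetrahedra of type $3$, all with their apex at the same end of it. None of them occurs twice around it, since the face between the two occurrences would be a cone. By (F1) there are at least four of them, and so they are exactly the four tetrahedra of type $3$.

Apply a $4$--$4$ move to this edge. The equator is even, and it is joined to one pole by odd edges and to the other by even edges. So two of the new tetrahedra have type $3$ and two have type $0$. The new triangulation has $t=1$. \qed

\end{document}
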